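\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Nf}{N_{f,L}}
\newcommand{\Nbar}{\overline{N}_{f,L}}
\newcommand{\norm}{\mathcal N}
\newcommand{\intinf}{\int_{-\infty}^{\infty}}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Gaussian fluctuations for the modular domain]
{A short proof of the Central Limit Theorem for the modular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Rudnick \cite{Ru} showed that smooth counts of the Laplace eigenvalues of
the modular domain, taken in slowly shrinking windows, have Gaussian
fluctuations. This note gives a simpler proof of his theorem in its full
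range. I attach one random angle to each real quadratic field, and so turn
the hyperbolic side of the trace formula into a sum of small independent
random variables. A term by term comparison shows that this change barely
affects the moments, and no combinatorial evaluation of them is needed.

\tableofcontents

\section{Background}

\subsection{Fluctuations}
Count the eigenvalues of a hyperbolic surface in a short window, placed at
random high up in the spectrum. If the window holds many levels, the count is
expected to be approximately Gaussian \cite{ABS}. The usual heuristic is that
different closed geodesics make nearly independent contributions to the trace
formula. A Gaussian law is known when one averages over surfaces of large genus
\cite{RW}, but on a fixed surface there is usually too little information about
linear relations among the lengths to justify the heuristic.

\subsection{The modular domain}
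For $PSL(2,\Z)$ the lengths are logarithms of quadratic units, and they occur
with large multiplicities. Bogomolny, Leyvraz and Schmit \cite{BLS} predicted
the mean square of the normalized multiplicities, and Peter \cite{Pe} proved
their formula; see \cite{Lu,Ha} for congruence groups.

Rudnick's proof of the Central Limit Theorem, the only one I know, computes the
moments directly, much as Hughes and Rudnick \cite{HR} did for lattice points in
thin annuli. It averages against a smooth weight, treats the first two moments
separately, and splits each vanishing sum of lengths into minimal relations.
The off-diagonal relations are bounded by means of set partitions and a count of
discriminants with small fundamental unit. The diagonal pairings are then
enumerated, and finally the weight is removed. All of these steps are
avoided below.

\subsection{Random models}
Comparison with a sum of independent variables is a standard device of
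probabilistic number theory. The nearest precedent is Heath-Brown's work
\cite{HB} on the circle and divisor problems, where the frequencies $\sqrt n$
are grouped according to the square-free part of $n$. The expansion in
section~\ref{sec:expansion} is that of \cite{Ru}. So are the two facts about
units which I combine, and reprove, in Lemma~\ref{lem:units}. The
simplification lies in how they are used.

\section{Formulation of results}

\subsection{The counting function}
Fix a real even function $f$ with $\intinf f=1$, whose Fourier transform
$\widehat f(u)=\intinf f(x)e^{-2\pi ixu}\,dx$ is smooth and satisfies
$\sup\{|u|:\widehat f(u)\ne0\}=1$. Let $\frac14+r_j^2$, $j\geq0$, be the
discrete spectrum of the Laplacian on $PSL(2,\Z)\backslash\mathbb H$. For
$L\geq1$ and real $\tau$ put
\begin{equation}\label{eq:h}
h(r)=f(L(r-\tau))+f(L(-r-\tau)).
\end{equation}
The counting function and its smooth part are
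$$
\Nf(\tau)=\sum_{j\geq0}h(r_j),\qquad
\Nbar(\tau)=\frac1{2\pi}\intinf h(r)M(r)\,dr,
$$
where
$$
M(r)=\frac\pi6\,r\tanh(\pi r)-\frac{\Gamma'}{\Gamma}(1+ir)
-\frac{\Gamma'}{\Gamma}\Bigl(\frac12+ir\Bigr).
$$

\subsection{The theorem}
Define
$$
\sigma_L^2=\frac{2\kappa}{\pi L}\int_0^\infty\widehat f(u)^2e^{\pi Lu}\,du,
\qquad
\kappa=\frac{1015}{864}\prod_{p\neq2}
\Bigl(1+\frac{p^4-2p^3+1}{(p^2-1)^3}\Bigr).
$$

\begin{thm}[Rudnick]\label{thm:main}
Let $L=L(T)$ satisfy $L\to\infty$ and $L=o(\log T)$ as $T\to\infty$. For every
real $x$,
$$
\frac1T\operatorname{meas}\Bigl\{\tau\in[T,2T]:
\frac{\Nf(\tau)-\Nbar(\tau)}{\sigma_L}<x\Bigr\}
\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}\,du .
$$
\end{thm}

Besides textbook facts, the proof uses the trace formula, the class number
formula for the multiplicities, and Peter's mean square, which supplies the value
of $\kappa$. No lemma proved in \cite{Ru} is assumed.

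Throughout, $\varepsilon>0$ is arbitrarily small, and implied constants may
depend on $f$, on $\varepsilon$ and on the order $K$ of a moment. We write
$$
X=e^{\pi L}+1,
$$
so that the hypothesis reads $X\to\infty$, $X=T^{o(1)}$. As $\widehat f$ does not
vanish identically on any interval $[1-\varepsilon,1]$, we have
\begin{equation}\label{eq:sigma}
\sigma_L^2\gg X^{1-\varepsilon}.
\end{equation}

\medskip
\noindent{\bf Plan of the paper:}
Sections~\ref{sec:group} and \ref{sec:lengths} contain the arithmetic, and
section~\ref{sec:expansion} applies the trace formula. The random model is
introduced in section~\ref{sec:model} and its moments are compared with the true
ones in section~\ref{sec:moments}. The theorem follows in
section~\ref{sec:conclusion}. The appendix adds an error term to Peter's
formula. This justifies, for every admissible $f$, a partial summation which is
left implicit in \cite{Ru}.

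\section{The modular group}\label{sec:group}

\subsection{Traces and units}
A hyperbolic class $P$ of trace $\pm n$, $n\geq3$, has norm
$\norm(P)=\lambda_n^2$, where
$$
\lambda_n=\frac{n+\sqrt{n^2-4}}2,\qquad \lambda_n+\lambda_n^{-1}=n,
\qquad n-1<\lambda_n<n .
$$
Thus $\lambda_n$ is a unit of norm one in the real quadratic field
$F_n=\Q(\sqrt{n^2-4})$.

In any real quadratic field $F$, the positive units of norm one form an infinite
cyclic group. Its generator $\epsilon_F>1$ has trace at least $3$, so
$\epsilon_F>2$. Write
$$
\lambda_n=\epsilon_{F_n}^{\,k_n},\qquad k_n\geq1 .
$$
Different $n$ with the same field have different exponents $k_n$, and
$2^{k_n}<n$. Hence, for every $F$ and $x\geq1$,
\begin{equation}\label{eq:few}
\#\{3\leq n\leq x: F_n=F\}\leq\log_2x .
\end{equation}

\subsection{The amplitude}
The classes of trace $\pm n$ enter the trace formula with the weight
$$
\beta(n)=\frac12\sum_{|\operatorname{tr}P|=n}
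\frac{\log\norm(P_0)}{\norm(P)^{1/2}-\norm(P)^{-1/2}},
$$
$P_0$ being the primitive class of which $P$ is a power. The correspondence with
binary quadratic forms and Dirichlet's class number formula give (see
\cite{Sa,Pe})
\begin{equation}\label{eq:beta}
\beta(n)=\sum_{du^2=n^2-4}\frac{L(1,\chi_d)}u .
\end{equation}
Here $u\geq1$, $d\equiv0,1\pmod4$, and the Kronecker symbol
$\chi_d=(\frac d{\cdot})$ is a non-principal character modulo $d$. Since
$L(1,\chi_d)\ll\log d$, we get $\beta(n)\ll\log^2n$. Peter's theorem \cite{Pe}
states that
\begin{equation}\label{eq:Peter}
B(x):=\sum_{3\leq n\leq x}\beta(n)^2\sim\kappa x,\qquad x\to\infty .
\end{equation}

\section{The length spectrum}\label{sec:lengths}

Take $3\leq n_1,\dots,n_K\leq X$ and signs $\eta_j=\pm1$. Collecting the factors
that lie in the same field, write
\begin{equation}\label{eq:alpha}
\alpha=\prod_{j=1}^K\lambda_{n_j}^{\eta_j}=\prod_F\epsilon_F^{m_F},
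\qquad m_F=\sum_{j:\,F_{n_j}=F}\eta_jk_{n_j}.
\end{equation}

\begin{lem}\label{lem:units}
If some $m_F$ is nonzero, then $|\log\alpha|\geq X^{-K2^K}$.
\end{lem}

\begin{proof}
Let $E$ be the field generated by the $F_{n_j}$. It is Galois over $\Q$, of degree
at most $2^K$. Choose $F$ with $m_F\ne0$. If $F'\neq F$ is another of our fields,
the nontrivial automorphism of $FF'/F$ inverts $\epsilon_{F'}$. So
$\epsilon_{F'}$ has norm $1$ from $FF'$ to $F$, and therefore also from $E$ to
$F$. It follows that $N_{E/F}(\alpha)=\epsilon_F^{m_F[E:F]}\neq1$, and in
particular $\alpha\neq1$.

Reversing all the signs if necessary, we may assume $\alpha<1$. Each conjugate of
$\alpha$ is again of the form $\prod_j\lambda_{n_j}^{\pm1}$, and so lies in
$(0,X^K]$. As $1-\alpha$ is a nonzero algebraic integer,
$$
1\leq|N_{E/\Q}(1-\alpha)|\leq(1-\alpha)X^{K2^K}\leq|\log\alpha|\,X^{K2^K}.
\qedhere
$$
\end{proof}

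\section{An expansion for $\Nf$}\label{sec:expansion}

Let $g\in C_c^\infty(\R)$ be even and $h(r)=\intinf g(u)e^{iru}\,du$. Selberg's
trace formula for $PSL(2,\Z)$ \cite[Chapter 11]{Hej} reads
\begin{multline*}
\sum_{j\geq0}h(r_j)=\frac1{2\pi}\intinf h(r)M(r)\,dr
+2\sum_{n\geq3}\beta(n)g(2\log\lambda_n)\\
+\intinf h(r)\phi(r)\,dr+g(0)\log\frac\pi2
+2\sum_{m\geq1}\frac{\Lambda(m)}m\,g(2\log m),
\end{multline*}
where $\Lambda$ is von Mangoldt's function and the bounded function
$\phi(r)=\bigl(\frac18+\frac1{3\sqrt3}\cosh\frac{\pi r}3\bigr)/\cosh\pi r$ comes
from the elliptic classes.

The function \eqref{eq:h} corresponds to
$g(u)=\frac1{\pi L}\widehat f(\frac u{2\pi L})\cos\tau u$. Here $\int|h|$ and
$\sup|g|$ are $O(1/L)$, and only $m\leq X$ contribute. The second line of the
trace formula is therefore $O(L)$, uniformly in $\tau$, and
\begin{equation}\label{eq:expansion}
\Nf(\tau)-\Nbar(\tau)=S(\tau)+O(L),\qquad
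S(\tau)=\sum_{3\leq n\leq X}a_n\cos(2\tau\log\lambda_n),
\end{equation}
with coefficients
\begin{equation}\label{eq:an}
a_n=\frac2{\pi L}\,\beta(n)\,\widehat f\Bigl(\frac{\log\lambda_n}{\pi L}\Bigr)\ll L .
\end{equation}
Note that $a_n=0$ for $n>X$.

\section{The random model and its variance}\label{sec:model}

\subsection{The model}
Let $\theta_F$ be independent random variables, uniform on $[0,2\pi]$, one for
each real quadratic field. In $S(\tau)$, replace each phase $2\tau\log\epsilon_F$
by $\theta_F$. The result is
$$
R=\sum_{3\leq n\leq X}a_n\cos(k_n\theta_{F_n})=\sum_FR_F,
$$
where $R_F$ collects the terms with $F_n=F$. The $R_F$ are independent, and only
finitely many are nonzero. By the orthogonality of the functions $\cos k\theta$,
and by \eqref{eq:few} and \eqref{eq:an},
\begin{equation}\label{eq:RF}
\E R_F=0,\qquad \E R_F^2=\frac12\sum_{n:\,F_n=F}a_n^2,\qquad |R_F|\ll L^2 .
\end{equation}

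\subsection{The variance}

\begin{prop}\label{prop:variance}
As $L\to\infty$, we have $\sum_F\E R_F^2\sim\sigma_L^2$.
\end{prop}

\begin{proof}
We use \eqref{eq:Peter} in the form $B(x)=\kappa x+O(x^{1-\delta})$ with
$\delta>0$, which is proved in the appendix. It gives
$\sum_{\lambda_n\leq y}\beta(n)^2=\kappa y+O(y^{1-\delta})$ for $y\geq1$. The
function $G(y)=\widehat f(\frac{\log y}{\pi L})^2$ vanishes for $y\geq X$ and
satisfies $G'(y)\ll1/y$. By partial summation,
\begin{align*}
\frac12\sum_na_n^2&=\frac2{(\pi L)^2}\sum_n\beta(n)^2G(\lambda_n)\\
&=\frac{2\kappa}{(\pi L)^2}\int_1^\infty G(y)\,dy+O(X^{1-\delta}).
\end{align*}
The substitution $y=e^{\pi Lu}$ turns the main term into $\sigma_L^2$, and the
remainder is $o(\sigma_L^2)$ by \eqref{eq:sigma}.
\end{proof}

If $\widehat f^{\,2}$ is monotone near $1$, then
$\int_1^\infty y|G'(y)|\,dy\ll\int_1^\infty G(y)\,dy$, so \eqref{eq:Peter}
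suffices as it stands. The appendix is needed only when $\widehat f$ oscillates
at the edge of its support.

\section{Higher moments}\label{sec:moments}

Write $\ave{\,\cdot\,}$ for the average over $\tau\in[T,2T]$ with respect to
Lebesgue measure.

\begin{thm}\label{thm:moments}
Under the hypothesis of Theorem~\ref{thm:main}, for each fixed $K\geq1$ the
average $\ave{(S/\sigma_L)^K}$ tends to the $K$-th moment of the standard
Gaussian.
\end{thm}

\subsection{Reduction to the model}
Express the cosines as exponentials. In the notation \eqref{eq:alpha},
\begin{align*}
S(\tau)^K&=2^{-K}\sum_{n_j,\,\eta_j}a_{n_1}\cdots a_{n_K}\,e^{2i\tau\log\alpha},\\
R^K&=2^{-K}\sum_{n_j,\,\eta_j}a_{n_1}\cdots a_{n_K}\,e^{i\sum_Fm_F\theta_F}.
\end{align*}
If all the $m_F$ vanish, both exponentials equal $1$. Otherwise the second has
expectation zero, while by Lemma~\ref{lem:units} the first satisfies
$$
\bigl|\ave{e^{2i\tau\log\alpha}}\bigr|\leq\frac1{T|\log\alpha|}
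\leq\frac{X^{K2^K}}T .
$$
Since $\sum_n|a_n|\ll XL$ and $X=T^{o(1)}$, we conclude that
\begin{equation}\label{eq:compare}
\ave{S^K}-\E R^K\ll\frac{(XL)^KX^{K2^K}}T\longrightarrow0 .
\end{equation}

\subsection{The moments of the model}
Put $Y_F=R_F/\sigma_L$ and $v_F=\E Y_F^2$. By \eqref{eq:RF} and \eqref{eq:sigma},
all the $|Y_F|$ are bounded by a number $\rho\ll L^2/\sigma_L$, which tends to
zero. For complex $|z|\leq1$, Taylor's formula and $v_F\leq\rho^2$ give
$$
\E e^{zY_F}=1+\tfrac12z^2v_F+O(\rho v_F)
=\exp\bigl(\tfrac12z^2v_F+O(\rho v_F)\bigr).
$$
Now multiply over $F$. As $\sum_Fv_F\to1$ by Proposition~\ref{prop:variance},
independence yields
$$
\E e^{zR/\sigma_L}\longrightarrow e^{z^2/2}\qquad\text{uniformly for }|z|\leq1 .
$$
By Cauchy's formula the derivatives at $z=0$ converge too. In other words, the
moments of $R/\sigma_L$ tend to those of the standard Gaussian. Together with
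\eqref{eq:compare}, this proves Theorem~\ref{thm:moments}. \qed

\section{Conclusion}\label{sec:conclusion}

Convergence of all moments to those of the Gaussian implies convergence in
distribution \cite[Theorem 30.2]{Bi}. Thus $S(\tau)/\sigma_L$ tends in
distribution to the standard Gaussian when $\tau$ is uniform in $[T,2T]$. By
\eqref{eq:expansion} and \eqref{eq:sigma}, it differs from
$(\Nf-\Nbar)/\sigma_L$ by $O(L/\sigma_L)=o(1)$, uniformly in $\tau$. This proves
Theorem~\ref{thm:main}. \qed

\medskip
The position of the interval $[T,2T]$ was never used, so any interval of length
$T$ will do. In particular the theorem remains true for $\tau$ uniform in
$[T,T+T^c]$, for any fixed $c>0$.

\appendix
\section{An error term in Peter's formula}

Like Peter, we approximate $\beta$ by periodic functions. Raising a short
character sum to a high power is a familiar device from the theory of the large
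sieve, and power savings for related averages of class numbers appear in
\cite{Ra}. I claim no novelty for the method.

\begin{lem}
For $x\geq1$ we have $B(x)=\kappa x+O(x^{1-\delta})$, with $\delta=1/200$.
\end{lem}

\begin{proof}
Let $x$ be large; below, $3\leq n,n'\leq x$. Recall that a non-principal
character $\chi$ modulo $q$ satisfies
\begin{equation}\label{eq:tail}
\sum_{y<m\leq y'}\frac{\chi(m)}m\ll\frac qy .
\end{equation}
Set $\psi_{n,u}=\chi_d$ if $d=(n^2-4)/u^2$ is an integer $\equiv0,1\pmod4$, and
$\psi_{n,u}=0$ otherwise. Truncate \eqref{eq:beta} at $Q=x^{1/10}$:
$$
\beta_Q(n)=\sum_{u,m\leq Q}\frac{\psi_{n,u}(m)}{um}.
$$

We first show that
\begin{equation}\label{eq:approx}
\sum_n|\beta(n)-\beta_Q(n)|\ll x^{99/100+\varepsilon}.
\end{equation}
By the divisor bound, the terms with $u>Q$ contribute $O(x^\varepsilon/Q)$ to
$\beta(n)$. By \eqref{eq:tail}, those with $u\leq Q$ and $m>x^3$ contribute
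$O(x^{-1+\varepsilon})$. For the rest, fix $u\leq Q$, write $\psi_n=\psi_{n,u}$,
and put $A_n=\sum_{Q<m\leq x^3}\psi_n(m)/m$. Then
$$
A_n^{50}=\sum_{x^5<r\leq x^{150}}\frac{b_r\psi_n(r)}r,
$$
where $b_r$ is independent of $n$ and is $O(x^\varepsilon)$, again by the divisor
bound. Summing over $n$ and applying Cauchy--Schwarz in $r$, we find
$$
\Bigl(\sum_nA_n^{50}\Bigr)^2\ll x^\varepsilon\sum_{n,n'}\ 
\sum_{x^5<r\leq x^{150}}\frac{\psi_n(r)\psi_{n'}(r)}r .
$$
By \eqref{eq:few} there are $O(x\log x)$ pairs with $F_n=F_{n'}$, and each gives
$O(\log x)$. For any other pair, $\psi_n\psi_{n'}$ is either zero or the
Kronecker symbol of a non-square discriminant at most $x^4$, so the inner sum is
$O(1/x)$ by \eqref{eq:tail}. Hence $\sum_nA_n^{50}\ll x^{1/2+\varepsilon}$, and
H\"older's inequality gives $\sum_n|A_n|\ll x^{49/50+1/100+\varepsilon}$. Summing
over $u$ with weight $1/u$ proves \eqref{eq:approx}.

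Next, $\chi_d(m)$ depends only on $d$ modulo $8m$, so $\psi_{n,u}(m)$ has period
$4u^2m$ in $n$. Thus $\beta_Q^2$ is a linear combination of functions bounded by
$1$, each with a period at most $16Q^6$, and the coefficients are positive with
sum $O(\log^4x)$. There is therefore a number $c(x)$ such that
$$
\sum_{3\leq n\leq y}\beta_Q(n)^2=c(x)y+O(x^{3/5}\log^4x),\qquad 1\leq y\leq x .
$$
As $\beta$ and $\beta_Q$ are $O(\log^2x)$, it follows from \eqref{eq:approx} that
$B(y)=c(x)y+O(x^{1-\delta})$ in the same range. Taking $y=x$ and $y=x/2$ gives
$$
\frac{B(x)}x-\frac{B(x/2)}{x/2}\ll x^{-\delta}.
$$
Add these estimates at $2x,4x,8x,\dots$. The sum telescopes, and by
\eqref{eq:Peter} we obtain $\kappa-B(x)/x\ll x^{-\delta}$.
\end{proof}

\end{document}
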